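\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[From quasi-resonant collisions to the Landau--Teller equations]{Derivation of the Landau--Teller equations\\ and of two-temperature gas dynamics\\ for a polyatomic gas undergoing quasi-resonant collisions}
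\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We derive the Landau--Teller relaxation law from the nonlinear Boltzmann equation of a polyatomic gas whose collisions exchange little energy between the translational and internal modes. In the space homogeneous case, large solutions quickly approach a two-temperature Maxwellian and then follow the Landau--Teller equations for all time, as conjectured by Borsoni, Boudin, Mathiaud and Salvarani. In the periodic box, we obtain the two-temperature Euler system with Landau--Teller relaxation as long as its solution is smooth, and we justify the first Chapman--Enskog correction. Neither the initial distance to local equilibrium nor the gap between the two temperatures is assumed to be small.
\end{abstract}

\section{Introduction}

In many molecular gases, the internal modes exchange energy with the translational ones only after a large number of collisions. Since the work of Landau and Teller \cite{LT}, such gases have been described by two temperatures, coupled through a relaxation term. The resulting fluid equations are a basic model for sound absorption and for high-speed flows. It is natural to ask whether they follow from the Boltzmann equation.

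The polyatomic Boltzmann equation with a continuous internal energy originates in the procedure of Borgnakke and Larsen \cite{BL}. Its linearized operator is now well understood, see the review \cite{BBCG}. The nonlinear theory includes space homogeneous solutions \cite{GP,AC}, global solutions close to equilibrium \cite{DL,KS} and renormalized solutions \cite{LN}. These works deal with a fixed collision law, whose equilibria have a single temperature.

Two temperatures appear when the collisions are \emph{resonant}, that is, when they conserve the kinetic and internal energies separately. This model was introduced by Boudin, Rossi and Salvarani \cite{BRS}. Borsoni, Boudin and Salvarani \cite{BBS} proved the compactness property of its linearized operator, which is the first step towards a fluid limit. With exactly resonant collisions, however, the two temperatures never interact.

Two weakly inelastic models were then proposed. Borsoni, Boudin, Mathiaud and Salvarani \cite{BBMS} let each collision transfer a fraction of order $\varepsilon$ of the energy. They conjectured that a homogeneous solution first relaxes to a two-temperature Maxwellian, and then keeps that form while its temperatures obey equations of Landau--Teller type. They computed these equations assuming that behaviour, and tested them numerically. Aoki and Bernhoff \cite{AB} considered instead a small proportion of fully inelastic collisions, and formally derived two-temperature Euler and Navier--Stokes systems. To our knowledge, neither limit has been proved. For a constant kernel, the two energies solve a closed linear equation (see for instance \cite[Appendix~A]{ZWC}), but this is specific to that kernel and does not describe the distribution function.

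The purpose of this article is to prove both limits, for large data and for a class of kernels containing both mechanisms. We establish the conjecture of \cite{BBMS} with an error $O(\varepsilon^2)$ after the initial layer, uniformly in time. We then derive the two-temperature Euler system, and its Chapman--Enskog correction, from initial data which may be far from local equilibrium.

For a monatomic gas, the smooth Euler limit goes back to Nishida \cite{Ni} and Caflisch \cite{Ca}, and the initial layer was studied in \cite{UA,La}. The present problem has difficulties of its own. Two-temperature Maxwellians are not equilibria, so the operator linearized around them is neither symmetric nor dissipative. Its defect of symmetry is of order $\varepsilon$, whereas the Knudsen number is of order $\varepsilon^2$. Moreover, the kernel of \cite{BBMS} is singular with respect to the resonant one, and cannot be treated as a small perturbation of it.

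We rely on two observations. First, the entropy production and a symmetrized Dirichlet form both \emph{dominate} their resonant counterparts, uniformly in $\varepsilon$. The compactness property of the resonant model can thus be used without comparing the operators. Second, the defect of symmetry is of order $\varepsilon^2$ on the fluid modes, and is absorbed by the dissipation on the other ones. The remaining tools are borrowed. The splitting of a perturbation into a Gaussian part and a polynomial part is due to Caflisch \cite{Ca}, and its use in $L^1$ with Povzner's inequality follows \cite{Mo,GMM}. The combination of entropy with the compactness of the gain term follows \cite{Li}.

The article is organized as follows. Section~\ref{S:model} presents the model, and Section~\ref{S:main} the results, which are proven in Section~\ref{S:proof}. The compactness arguments are gathered in Appendix~\ref{A:comp}. Appendix~\ref{A:ex} checks our assumptions for the quasi-resonant kernel.

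\section{Nearly resonant collision model}\label{S:model}

The molecular mass and the Boltzmann constant are set to $1$. The letters $c$ and $C$ denote positive constants, which may change from line to line and never depend on the small parameters $\theta$ and $\kappa$ introduced below.

\subsection*{Molecule model}
The state of a molecule is $z=(v,I)\in\R^3\times\R_+$, and we set
\[
\dd z=\dd v\,\varphi(I)\dd I,\qquad w=w(z)=1+\tfrac12|v|^2+I .
\]
The density $\varphi$ of the energy law is positive and nondecreasing on $(0,\infty)$, and satisfies $\varphi(2I)\le C\varphi(I)$. This covers polytropic gases, $\varphi=I^{\delta/2-1}$ with $\delta\ge2$, and semi-classical laws such as $\varphi=\lceil I\rceil$. Define
\[
\Phi(S)=\int_0^S\varphi(I)\varphi(S-I)\dd I,\qquad \pi_S(\mathrm dI)=\frac{\varphi(I)\varphi(S-I)}{\Phi(S)}\mathbf 1_{0<I<S}\dd I .
\]
Since $\Phi(S)\ge\frac S2\varphi(S/4)^2$ and $\Phi'=\varphi*\mathrm d\varphi\le\varphi^2$, we have
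\begin{equation}\label{eq:Phi}
\Phi(S)\ge cS\varphi(S)^2,\qquad 0\le S\Phi'(S)\le C\Phi(S),\qquad \frac{\mathrm d\pi_S}{\mathrm dI}\le\frac CS .
\end{equation}

\subsection*{Microscopic dynamics}
To a pair of states $(z,z_*)$ we associate
\[
G=\frac{v+v_*}2,\quad \sigma=\frac{v-v_*}{|v-v_*|},\quad E_k=\frac{|v-v_*|^2}4,\quad S=I+I_*,\quad E=E_k+S,\quad y=\log\frac{E_k}S .
\]
If $\mathrm d\sigma$ is the uniform probability on $\mathbb S^2$, then, up to a constant factor,
\begin{equation}\label{eq:pair}
\dd z\dd z_*=\dd G\dd E\,\sqrt{E_k}\,\Phi(S)\dd S\dd\sigma\,\pi_S(\mathrm dI).
\end{equation}
A collision preserves $G$ and $E$, and changes $(S,\sigma,I)$ into $(S',\sigma',I')$ at the rate
\[
\dd W=K_\theta(E,S;\mathrm dS')\;b(\sigma\cdot\sigma')\dd\sigma'\;\pi_{S'}(\mathrm dI').
\]
Here $K_\theta(E,S;\cdot)$ is a finite measure on $(0,E)$, whose total mass is denoted by $a=a(z,z_*)$. The function $b$ is bounded above and below by positive constants, and $\int b\dd\sigma'=1$. Primes denote post-collisional values. The energy given to the internal modes is $\Delta=S'-S$.

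\subsection*{Assumptions on the cross section}
Fix $\alpha,\beta\in[0,1)$ and $\gamma\ge0$, and set
\[
A=E_k^\alpha S^\beta E^\gamma,\qquad p=\alpha+\beta+\gamma .
\]
Hard spheres correspond to $\alpha=\frac12$, $\beta=\gamma=0$. The parameter $\theta\in(0,\frac12]$ measures the distance to resonance. We assume that:
\begin{itemize}
\item[(K1)] for each $E$, the measure $\sqrt{E_k}\,\Phi(S)\dd S\,K_\theta(E,S;\mathrm dS')$ is symmetric in $(S,S')$;
\item[(K2)] $a\le CA$, and $K_\theta$ gives mass at least $cA$ to each of the two sets $\{0\le\pm(y'-y)\le1\}$;
\item[(K3)] $\left|\int\Delta\dd K_\theta\right|\le C\theta AE$ and $\int\Delta^2\dd K_\theta\le C\theta AE^2$.
\end{itemize}
Assumption (K1) is micro-reversibility. We have three examples in mind.

\smallskip
\noindent\emph{Resonant collisions.} Here $K_\theta=A\,\delta_S$ for every $\theta$. This is the model of \cite{BRS,BBS}, with the measure on $I'$ given in the corrigendum to \cite{BBS}.

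\smallskip
\noindent\emph{Rare inelastic collisions.} Here $K_\theta=(1-\theta)A\,\delta_S+\theta K^{\rm in}$, where $K^{\rm in}$ satisfies (K1), has mass at most $CA$, and is not carried by $\{S'=S\}$. This is the structure considered in \cite{AB}.

\smallskip
\noindent\emph{Quasi-resonant collisions.} Here $\theta=\varepsilon^2$ and, with $\omega=AE_k^{3/2}S\,\Phi(S)$,
\begin{equation}\label{eq:qr}
K_\theta=A\sqrt{\frac{\omega'}{\omega}}\;\frac{\mathbf 1_{|y'-y|\le\varepsilon}}{2\varepsilon}\dd y' .
\end{equation}
For a polytropic gas, this is the explicit kernel of \cite[Section~2.1]{BBMS} with the geometric mean as normalizing factor, up to a constant and a renaming of the three exponents.

\subsection*{Kinetic operator, two-temperature Maxwellians}
The collision operator is
\[
Q(f,g)(z)=\frac12\int\left(f'g'_*+g'f'_*-fg_*-gf_*\right)\dd W\dd z_* .
\]
For a function $\psi(z)$, we always write $\Psi=\psi+\psi_*$. By (K1),
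\begin{equation}\label{eq:weak}
\int\psi\,Q(f,g)\dd z=\frac12\int fg_*\,(\Psi'-\Psi)\dd W\dd z\dd z_* .
\end{equation}
Let $m(f)=\int(1,v,\frac12|v|^2,I)f\dd z\in\R^6$. Let $q(T)=\int e^{-I/T}\varphi\dd I$ be the partition function, and $e_i(T)=T^2q'(T)/q(T)$, which is an increasing diffeomorphism of $(0,\infty)$. The moments of a nonzero $f\ge0$ lie in the open set $\U$ of the vectors
\[
U=\left(\rho,\ \rho u,\ \tfrac12\rho|u|^2+\tfrac32\rho T_k,\ \rho e_i(T_i)\right),\qquad \rho,T_k,T_i>0,\quad u\in\R^3 .
\]
The two-temperature Maxwellian with moments $U$ is
\[
M_U=\frac{\rho}{(2\pi T_k)^{3/2}q(T_i)}\exp\left(-\frac{|v-u|^2}{2T_k}-\frac I{T_i}\right).
\]
For $M=M_U$, the product $MM_*$ only depends on $(G,E,S)$, and
\begin{equation}\label{eq:ratio}
M'M'_*=MM_*\,e^{s\Delta},\qquad s=T_k^{-1}-T_i^{-1}.
\end{equation}
Symmetrizing \eqref{eq:weak}, we thus find $\int I\,Q(M,M)\dd z=\theta\rho^2\Lambda_\theta\,(T_k-T_i)$, where
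\begin{equation}\label{eq:Lambda}
\Lambda_\theta(T_k,T_i)=\frac1{4\theta\rho^2T_kT_i}\int\Delta^2\int_0^1(MM_*)^{1-r}(M'M'_*)^r\dd r\dd W\dd z\dd z_* .
\end{equation}
Our last assumption is that
\begin{itemize}
\item[(K4)] there is a smooth function $\Lambda$ such that $\Lambda_\theta=\Lambda+O(\theta)$ in $C^j_{loc}((0,\infty)^2)$ for every $j$.
\end{itemize}
Assumptions (K1)--(K4) are in force from now on. They clearly hold in the first example, with $\Lambda=0$, and in the second one, with $\Lambda_\theta=\Lambda>0$. We show in Appendix~\ref{A:ex} that they hold for \eqref{eq:qr}, with
\begin{equation}\label{eq:Lqr}
\Lambda=\frac1{12\rho^2T_kT_i}\iint A\left(\frac{E_kS}E\right)^2MM_*\dd z\dd z_*>0 .
\end{equation}

\section{Main results}\label{S:main}

Let $X_k$ be the space with norm $\|f\|_k=\int|f|w^k\dd z$. The number $k_0$ below only depends on $\varphi$, $b$ and $p$. We first consider the homogeneous equation
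\begin{equation}\label{eq:hom}
\partial_tf=Q(f,f),\qquad f(0)=f_0 .
\end{equation}
The associated Landau--Teller equations, in the slow time $\bar t=\theta t$, state that $\rho$ and $u$ are constant and
\begin{equation}\label{eq:LT}
\frac{\mathrm d}{\mathrm d\bar t}\,e_i(T_i)=-\frac32\frac{\mathrm dT_k}{\mathrm d\bar t}=\rho\,\Lambda(T_k,T_i)\,(T_k-T_i).
\end{equation}

\begin{theorem}\label{th:hom}
Assume $\Lambda>0$, and let $k\ge k_0$ and $B>0$. There exist $\theta_0,c,C>0$ with the following property. Let $\theta\le\theta_0$, and let $f_0\ge0$ satisfy
\begin{equation}\label{eq:data}
\int f_0\dd z\ge\frac1B,\qquad \|f_0\|_{k+p+1}+\int f_0|\log f_0|\dd z\le B .
\end{equation}
Then \eqref{eq:hom} has a unique nonnegative solution in $L^\infty_{loc}(\R_+;X_{k+p})$. If $U$ solves \eqref{eq:LT} with $U(0)=m(f_0)$, then, for all $t\ge0$,
\[
\|f(t)-M_{U(\theta t)}\|_k\le C\left(e^{-ct}+\theta e^{-c\theta t}\right),\qquad |m(f(t))-U(\theta t)|\le C\theta e^{-c\theta t}.
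\]
\end{theorem}

For the kernel \eqref{eq:qr}, this is the two-phase relaxation conjectured in \cite{BBMS}. We next consider, on the torus $\T^3$ of volume $1$, the equation with Knudsen number $\kappa$,
\begin{equation}\label{eq:B}
\partial_tF+v\cdot\nabla_xF=\frac1\kappa Q(F,F),\qquad F(0)=F_0,
\end{equation}
and, for $\lambda\in[0,\infty)$, the two-temperature Euler system
\begin{equation}\label{eq:E}
\left\{\begin{aligned}
&\partial_t\rho+\dv(\rho u)=0,\qquad \partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla(\rho T_k)=0,\\
&\partial_t\left(\tfrac12\rho|u|^2+\tfrac32\rho T_k\right)+\dv\left(\left(\tfrac12\rho|u|^2+\tfrac52\rho T_k\right)u\right)=-\lambda\rho^2\Lambda\,(T_k-T_i),\\
&\partial_t\left(\rho e_i(T_i)\right)+\dv\left(\rho e_i(T_i)u\right)=\lambda\rho^2\Lambda\,(T_k-T_i).
\end{aligned}\right.
\end{equation}

\begin{theorem}\label{th:euler}
Let $F_0\ge0$ belong to $C^\infty(\T^3;X_k)$ for every $k$, with $\int F_0\dd z>0$ for all $x$ and $\sup_x\int F_0|\log F_0|\dd z<\infty$. Let $U\in C^\infty([0,T]\times\T^3;\U)$ solve \eqref{eq:E} with $U(0)=m(F_0)$. Set $\varsigma=\kappa+|\theta/\kappa-\lambda|$. For all $j$ and $k$, there exist $\varsigma_0,c,C>0$ such that, if $\varsigma\le\varsigma_0$, then \eqref{eq:B} has a unique nonnegative solution in $L^\infty((0,T)\times\T^3;X_{k_0+p})$ and, for $0\le t\le T$,
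\[
\|F(t)-M_{U(t)}\|_{C^j(\T^3;X_k)}\le C\left(\varsigma+e^{-ct/\kappa}\right),\qquad \|m(F(t))-U(t)\|_{C^j(\T^3)}\le C\varsigma .
\]
\end{theorem}

To state the next order, define the linearized operator and the fluid projection by
\[
L_Ug=2Q(M_U,g),\qquad P_Ug=DM_U\,m(g),\qquad P_U^\perp=\mathrm{Id}-P_U,
\]
where $DM_U$ is the differential of $U\mapsto M_U$. Note that $m(P_Ug)=m(g)$.

\begin{theorem}\label{th:CE}
For $k\ge k_0$, $V$ in a compact subset of $\U$ and $\theta$ small, the operator $P_V^\perp L_V$ has a uniformly bounded inverse on $\{g\in X_k:m(g)=0\}$. In the setting of Theorem~\ref{th:euler}, let $V=m(F)$ and
\[
F_1=(P_V^\perp L_V)^{-1}P_V^\perp\left[v\cdot\nabla_xM_V-\kappa^{-1}Q(M_V,M_V)\right].
\]
Then, for all $j$ and $k$, if $\varsigma$ is small enough,
\[
\|F(t)-M_{V(t)}-\kappa F_1(t)\|_{C^j(\T^3;X_k)}\le C\left(\kappa^2+e^{-ct/\kappa}\right),\qquad 0\le t\le T .
\]
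\end{theorem}

In particular, the exact moments $V$ satisfy the closed system of Navier--Stokes type
\[
\partial_tV+\dv m\big(v(M_V+\kappa F_1)\big)=\kappa^{-1}m\big(Q(M_V,M_V+2\kappa F_1)\big)
\]
up to a remainder $O(\kappa^2+e^{-ct/\kappa})$. Both scalings $\theta\sim\kappa$ and $\theta\sim\kappa^2$ of \cite{AB} are covered.

\begin{remark}
For exactly resonant collisions, Theorem~\ref{th:euler} yields \eqref{eq:E} without source. Letting $\theta\to0$ in Proposition~\ref{prop:hom} also shows that homogeneous solutions converge exponentially fast to their two-temperature Maxwellian. We do not treat shocks, nor the regime $\theta\gg\kappa$ in \eqref{eq:B}. Our constants come from compactness arguments and are not explicit.
\end{remark}

\section{Proof of the main results}\label{S:proof}

\subsection{Estimates on the collision operator}
Set $\nu=(1+|v|^2)^\alpha(1+I)^\beta w^\gamma$ and $\|f\|_{k,\nu}=\|\nu f\|_k$. Then
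\[
w^{p-\max(\alpha,\beta)}\le\nu\le Cw^p,\qquad A\le C\nu\nu_*,\qquad A\le E^p\le(w+w_*)^p .
\]
We write $2Q(F,g)=\K_Fg-\nu_Fg$, with $\nu_F=\int aF_*\dd z_*$. By \eqref{eq:weak},
\begin{equation}\label{eq:K}
\int\psi\,\K_Fg\dd z=\int gF_*\,(\psi'+\psi'_*-\psi_*)\dd W\dd z\dd z_* .
\end{equation}

\begin{lemma}\label{lem:basic}
Let $k\ge p+1$.
\begin{enumerate}
\item[(i)] $\|Q(f,g)\|_k\le C(\|f\|_{k,\nu}\|g\|_k+\|f\|_k\|g\|_{k,\nu})$ and $|m(Q(f,g))|\le C\theta\|f\|_k\|g\|_k$.
\item[(ii)] Locally uniformly in $U$, and for every $j$,
\[
|Q(M_U,M_U)|\le C\theta|T_k-T_i|e^{-cw},\qquad |D_U^j[Q(M_U,M_U)]|\le C\theta e^{-cw}.
\]
\item[(iii)] There is a constant $\varpi_k=O(1/k)$ such that $\int(w'^k+w_*'^k)\dd W\le\varpi_k\,a\,(w+w_*)^k$. Hence
\begin{equation}\label{eq:pov}
\|\K_Fg\|_k\le2\varpi_k\int\nu_{|F|}|g|w^k\dd z+C\|F\|_{k,\nu}\|g\|_k .
\end{equation}
\item[(iv)] Let $f\ge0$, with $\int f\ge1/B$ and $\|f\|_1+\int f|\log f|\le B$. For each $z$, there is a set of states $z_*$, of $f$-mass at least $1/(2B)$, on which $A\ge c\nu(z)$ and $E\le Cw(z)$. In particular $\nu_f\ge c\nu$. Here $c$ and $C$ depend on $f$ only through $B$.
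\end{enumerate}
\end{lemma}

\begin{proof}
The first bound in (i) follows from \eqref{eq:weak} and $w'+w'_*=w+w_*$. The only nonzero components of $m(Q(f,g))$ are $\mp\frac12\int fg_*\Delta\dd W\dd z\dd z_*$, so (K3) gives the second one.

For (ii), we deduce from \eqref{eq:ratio} that
\[
M'M'_*-MM_*=s\Delta MM_*+s^2\Delta^2\int_0^1(1-r)(MM_*)^{1-r}(M'M'_*)^r\dd r .
\]
The products of Maxwellians and their $U$-derivatives are bounded by $Ce^{-c(w+w_*)}$. We integrate and use (K3).

For (iii), fix $S'$, and let $\zeta=\sigma'\cdot G/|G|$ and $r=I'/S'$. Since $v'=G+\sqrt{E_k'}\,\sigma'$ and $w+w_*=2+|G|^2+E_k'+S'$, we have
\[
w'\le\max\left(\tfrac{1+|\zeta|}2,\,r\right)(w+w_*).
\]
Both $\zeta$ and $r$ have bounded densities, by \eqref{eq:Phi} and the bound on $b$. The $k$-th moment of the maximum is therefore $O(1/k)$. The same holds for $w'_*$. Then \eqref{eq:pov} follows from \eqref{eq:K} and $(w+w_*)^k\le2w^k+Cw_*^k$.

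For (iv), take the set $\{w_*\le N,\ |v-v_*|\ge1/N,\ I_*\ge1/N\}$. Its complement has a small $f$-mass for large $N$, by the energy and entropy bounds. On this set, $E_k\ge c(1+|v|^2)$, $S\ge c(1+I)$ and $cw\le E\le Cw$.
\end{proof}

We fix $k_0\ge p+1$ such that $\varpi_k\le\frac14$ for all $k\ge k_0$.

\subsection{Comparison with resonant collisions}
For a function $u(z,z_*)$, let $\Pi u$ be its average with respect to $\dd\sigma\,\pi_S(\mathrm dI)$, at fixed $(G,E,S)$. By \eqref{eq:pair}, $\Pi$ is a conditional expectation. With $\chi=\min(A,1)$, we define
\[
\V(u)=\iint\chi\,(u-\Pi u)^2\dd z\dd z_* .
\]
This functional only involves resonant collisions, and does not depend on $\theta$. The next lemma reduces all coercivity questions to $\V$.

\begin{lemma}\label{lem:comp}
For any function $\mu\ge0$ of $(G,E,S,S')$,
\[
\int\mu\,(u'-u)^2\dd W\dd z\dd z_*\ge(\inf b)\iint\left(\int\mu\dd K_\theta\right)(u-\Pi u)^2\dd z\dd z_* .
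\]
\end{lemma}

\begin{proof}
Bound $b$ from below, and fix $(G,E,S,S',\sigma',I')$. Then $u'$ is a constant, and the mean of $(u-u')^2$ in the remaining variables $(\sigma,I)$ is at least the variance of $u$.
\end{proof}

For $M=M_U$ and $h\in L^2(\mathrm dz)$, we write $h=h^\parallel+h^\perp$, where $h^\parallel$ is the orthogonal projection of $h$ on $\sqrt M\,\mathrm{span}(1,v,|v|^2,I)$. The following proposition is proven in Appendix~\ref{A:comp}.

\begin{proposition}\label{prop:V}
\begin{enumerate}
\item[(i)] Locally uniformly in $U$, if $h=\sqrt M\psi$, then $\V(\sqrt{MM_*}\,\Psi)\ge c\|h^\perp\|_{L^2}^2$.
\item[(ii)] Let $k\ge1$, and let $f_n\ge0$ satisfy $\int f_n\ge1/B$ and $\|f_n\|_{k+1}+\int f_n|\log f_n|\le B$. If $\V(\sqrt{f_n\otimes f_n})\to0$, then $\|f_n-M_{m(f_n)}\|_k\to0$.
\end{enumerate}
\end{proposition}

\subsection{The linearized equation}
In the fast time $\tau=t/\kappa$, we study
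\begin{equation}\label{eq:lin}
(\partial_\tau+\kappa v\cdot\nabla_x)R=2Q(F,R)+\Sigma .
\end{equation}
For functions of $(x,z)$, we set $\bar f=\sup_x|f|$ and $\|R\|_k=\int\|R\|_{L^2_x}w^k\dd z$, and we define $\|R\|_{k,\nu}$ in the same way. By Minkowski's inequality, the bilinear bounds of Lemma~\ref{lem:basic} hold in these norms when one of the two arguments is replaced by its supremum. The homogeneous case is that of functions independent of $x$.

\begin{proposition}\label{prop:lin}
Let $k\ge k_0$ and $c_0,B>0$. Let $U(\tau,x)$ be Lipschitz, with values in a compact set $\mathcal C\subset\U$. Let $M=M_U$ and $F=M+\ell$, and assume that, for all $\tau$,
\begin{equation}\label{eq:hyp}
|\partial_\tau U|+\kappa|\nabla_xU|\le\eta,\qquad \|\bar\ell\|_{k,\nu}\le l(\tau)\le B,\qquad \inf_x\nu_F-2\varpi_k(\nu_{\bar M}+\nu_{\bar\ell})\ge c_0\nu .
\end{equation}
Let $\theta+\eta$ be small enough. If $\|R(0)\|_k$ is finite and $\|\Sigma\|_k$ is locally integrable, then \eqref{eq:lin} has a unique solution which is continuous for $\|\cdot\|_k$ and locally integrable for $\|\cdot\|_{k,\nu}$. There is an absolutely continuous function $Y$, with $Y(0)=\|R(0)\|_k$ and $\|R\|_k\le CY$, such that
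\begin{equation}\label{eq:Ya}
Y'+c\eta\|R\|_{k,\nu}\le C(l+\theta+\eta)Y+\|\Sigma\|_k .
\end{equation}
If moreover $m(R)=0$ identically, then
\begin{equation}\label{eq:Yb}
Y'+c\,(Y+\|R\|_{k,\nu})\le C\,l\,Y+\|\Sigma\|_k .
\end{equation}
The constants and the smallness condition depend on $U$ and $F$ only through $\mathcal C$, $c_0$ and $B$.
\end{proposition}

\begin{proof}
\emph{Step 1: a regularizing part of $\K_M$.} Define $\A g$ by the formula \eqref{eq:K} for $\K_Mg$, with the integral restricted to the set of collisions
\[
\Omega=\{w\le N_1,\ \ w_*\le N,\ \ \min(E_k,S)\ge2/N,\ \ |\Delta|\le1/N\}.
\]
We claim that, for suitable $N_1$ and $N$, and for small $\theta$,
\begin{equation}\label{eq:A}
\|(\K_M-\A)g\|_k\le\int\left(2\varpi_k\nu_{\bar M}+\tfrac{c_0}2\nu\right)\|g\|_{L^2_x}w^k\dd z,\qquad \|M^{-1/2}\A g\|_{L^2_{x,z}}\le C\|g\|_k .
\end{equation}
For the first inequality, we bound $J(z)=\int_{\Omega^c}\bar M_*(w'^k+w_*'^k+w_*^k)\dd W\dd z_*$. Lemma~\ref{lem:basic}(iii) gives $J\le2\varpi_k\nu_{\bar M}w^k+C\nu$, which suffices for $w>N_1$ if $N_1$ is large. Now let $w\le N_1$. The collisions with $w_*>N$ or $\min(E_k,S)<2/N$ contribute at most $c_0/4$ to $J$ if $N$ is large. Those with $|\Delta|>1/N$ contribute at most $CN^2\theta\le c_0/4$, by (K3).

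For the second inequality, fix $z$ and write $v_*=v+2\sqrt{E_k}\,\Theta$ with $\Theta\in\mathbb S^2$. Then
\[
v'=v+\sqrt{E_k}\,\Theta+\sqrt{E_k'}\,\sigma',
\]
and $K_\theta$ does not depend on $\Theta$. If $\Theta$ and $\sigma'$ are independent and uniform, the vector $X=r_1\Theta+r_2\sigma'$ has density at most $(8\pi r_1r_2|X|)^{-1}$, because $\Theta\cdot\sigma'$ is uniform on $[-1,1]$. For $r_1=r_2$, this is the computation of \cite[Appendix~A]{BBS}. On $\Omega$, the quantities $E_k$, $E_k'$ and $S'$ are at least $1/N$. In particular $\pi_{S'}$ has a bounded density with respect to $\varphi(I')\dd I'$. The same applies to $z'_*$, and the term $\psi_*$ in \eqref{eq:K} has a bounded kernel. Hence
\[
|\A g(z')|\le C\,\mathbf 1_{w'\le N+N_1}\int\left(1+|v'-v|^{-1}\right)|g(z)|\dd z .
\]
Since $|v|^{-1}\in L^2_{loc}(\R^3)$, Minkowski's inequality completes the proof of \eqref{eq:A}.

\smallskip
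\noindent\emph{Step 2: a symmetric approximation of $L=L_U$.} We have $L(M\psi)=\int(M'M'_*\Psi'-MM_*\Psi)\dd W\dd z_*$. Set
\[
\mu=\frac{\min(MM_*,M'M'_*)}{1+\theta(A+A')},\qquad L^s(M\psi)=\int\mu\,(\Psi'-\Psi)\dd W\dd z_* .
\]
Since $\int\mu\dd K_\theta\le CMM_*/\theta$, the operator $h\mapsto M^{-1/2}L^s(\sqrt Mh)$ is bounded on $L^2(\mathrm dz)$ for fixed $\theta$. On one of the two sets in (K2), we have $M'M'_*\ge MM_*$, and also $A'\le3A$ because $|\partial_y\log A|\le1$ at fixed $E$. Hence $\int\mu\dd K_\theta\ge c\chi MM_*$. Lemma~\ref{lem:comp} and Proposition~\ref{prop:V}(i) then give, for $h=\sqrt M\psi$,
\begin{equation}\label{eq:gap}
-\int\psi\,L^s(M\psi)\dd z=\frac14\int\mu\,(\Psi'-\Psi)^2\dd W\dd z\dd z_*\ge c\|h^\perp\|_{L^2_z}^2 .
\end{equation}
We now prove that
\begin{equation}\label{eq:defect}
\|(L-L^s)(\sqrt Mh)\|_k\le C\sqrt\theta\,\|h^\perp\|_{L^2_{x,z}}+C\theta\|h\|_{L^2_{x,z}} .
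\end{equation}
By \eqref{eq:ratio}, $0\le MM_*-\mu\le C(|\Delta|+\theta E^p)MM_*$, and similarly for $M'M'_*-\mu$. We have
\[
(L-L^s)(M\psi)=\int\left[(M'M'_*-\mu)\Psi'-(MM_*-\mu)\Psi\right]\dd W\dd z_* .
\]
The second term in the bracket is at most $C(|\Delta|+\theta E^p)e^{-c(w+w_*)}(|h|+|h_*|)$, and the first one obeys the same bound with primes. We take $L^2_x$ norms and integrate against $(w+w_*)^k$. By (K1), the two terms then have the same bound. As $\int|\Delta|\dd K_\theta\le C\sqrt\theta AE$, this bound is $C\sqrt\theta\|h\|_{L^2_{x,z}}$. We apply this to $h^\perp$.

For $h^\parallel$, the function $\psi$ is a combination of $1,v,|v|^2,I$, with coefficients bounded by $C\|h\|_{L^2_z}$. Thus $\Psi'-\Psi$ is a multiple of $\Delta$. We rewrite the bracket as
\[
(M'M'_*-MM_*)\Psi+(M'M'_*-\mu)(\Psi'-\Psi).
\]
The first term is treated as in Lemma~\ref{lem:basic}(ii), and the second one by (K3). Their integral is at most $C\theta e^{-cw}\|h\|_{L^2_z}$. This proves \eqref{eq:defect}.

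\smallskip
\noindent\emph{Step 3: splitting of the solution.} Let $\mathsf D=\partial_\tau+\kappa v\cdot\nabla_x$. We look for $R=g+\sqrt Mh$, with $g(0)=R(0)$, $h(0)=0$ and
\begin{align*}
\mathsf Dh&=M^{-1/2}\left[L^s(\sqrt Mh)+\A g\right],\\
\mathsf Dg+\nu_Fg&=(\K_F-\A)g+(L-L^s)(\sqrt Mh)+2Q(\ell,\sqrt Mh)-h\,\mathsf D\sqrt M+\Sigma .
\end{align*}
By \eqref{eq:pov}, \eqref{eq:hyp} and \eqref{eq:A}, the operator $\K_F-\A$ is dominated, up to a bounded operator, by a fraction less than $1$ of the damping $\inf_x\nu_F$. All the other operators on the right-hand sides are bounded. Picard iteration, with an exponential weight in time, therefore solves this system. The same domination gives uniqueness for \eqref{eq:lin}.

Let $\G=\|g\|_k$, $\G_\nu=\|g\|_{k,\nu}$, $\HH=\|h\|_{L^2_{x,z}}$ and $\HH_\perp=\|h^\perp\|_{L^2_{x,z}}$. Note that $\|R\|_k\le\G+C\HH$ and $\|R\|_{k,\nu}\le\G_\nu+C\HH$. Steps 1 and 2 give
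\begin{align*}
\G'&\le-\tfrac{c_0}2\G_\nu+Cl\,\G+C\sqrt\theta\,\HH_\perp+C(l+\theta+\eta)\HH+\|\Sigma\|_k,\\
\HH'&\le-c\,\HH_\perp^2/\HH+C\G,
\end{align*}
where the quotient is $0$ when $\HH=0$. Set $Y=\G+\delta\HH$, with $\delta$ so small that the term $\delta C\G$ is absorbed by $\frac{c_0}4\G_\nu$. Since
\[
C\sqrt\theta\,\HH_\perp\le c\delta\,\HH_\perp^2/\HH+C'\theta\HH,
\]
we obtain \eqref{eq:Ya}. If $m(R)=0$, then $m(\sqrt Mh)=-m(g)$, so that $\|h^\parallel\|_{L^2_{x,z}}\le C\G$. Hence $\HH_\perp^2\ge\HH^2-C\G\HH$ and $\HH'\le-c\HH+C\G$. For small $\delta$, and then small $\theta+\eta$, this gives \eqref{eq:Yb}.
\end{proof}

\begin{corollary}\label{cor:micro}
In Proposition~\ref{prop:lin}, assume that nothing depends on $x$, and that $l(\tau)\le B(\eta+e^{-c_0\tau})$. If $m(R(0))=0$, the equation $\partial_\tau R=P_U^\perp[2Q(F,R)+\Sigma]$ has a unique solution. It satisfies $m(R)=0$ and
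\[
\|R(\tau)\|_k\le Ce^{-c\tau}\|R(0)\|_k+C\int_0^\tau e^{-c(\tau-\tau')}\|\Sigma(\tau')\|_k\dd\tau' .
\]
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:basic}(i), $R\mapsto P_UQ(F,R)$ is bounded on $X_k$, with norm $O(\theta)$. We include this term in the source, and apply Gronwall's lemma to \eqref{eq:Yb}.
\end{proof}

\subsection{The homogeneous equation}
The next proposition does not require $\Lambda>0$.

\begin{proposition}\label{prop:hom}
Let $k\ge k_0$, and let $f_0\ge0$ satisfy \eqref{eq:data}. Then \eqref{eq:hom} has a unique nonnegative solution in $L^\infty_{loc}(\R_+;X_{k+p})$. It satisfies $\|f\|_{k+1}+\int f|\log f|\le C$ and $\nu_f\ge c\nu$, and $V=m(f)$ stays in a compact subset of $\U$. If $\theta$ is small, $T_k$ and $T_i$ are the temperatures of $V$, and $\ell=f-M_V$, then
\begin{equation}\label{eq:ell}
\|\ell(t)\|_k\le Ce^{-ct}+C\theta\int_0^te^{-c(t-t')}|T_k-T_i|(t')\dd t' .
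\end{equation}
All these bounds depend on $f_0$ only through $B$.
\end{proposition}

\begin{proof}
\emph{Uniqueness.} If $F\ge0$ and $\partial_tR=2Q(F,R)+\Sigma$, then \eqref{eq:pov} and $\varpi_k\le\frac14$ give
\begin{equation}\label{eq:crude}
\frac{\mathrm d}{\mathrm dt}\|R\|_k\le C\|F\|_{k+p}\|R\|_k+\|\Sigma\|_k .
\end{equation}
This applies to the difference of two solutions, $F$ being their mean.

\smallskip
\noindent\emph{Existence and moments.} Multiply $K_\theta$ by $\min(1,n/E)^p$. The total rate is then at most $C\min(E,n)^p$. As for any bounded kernel \cite{Ar}, there is a global solution $f_n\ge0$, which conserves mass, momentum and total energy, and satisfies the entropy inequality. In particular, $\int f_n|\log f_n|\le C$. For $j\ge k_0$ and $w_*\le w$, we have
\[
\varpi_j(w+w_*)^j-w^j-w_*^j\le-\tfrac12(w^j+w_*^j)+Cw^{j-1}w_* .
\]
Let $\iota=\max(\alpha,\beta)<1$. Using Lemma~\ref{lem:basic}(iii)--(iv), we deduce
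\begin{equation}\label{eq:mom}
\frac{\mathrm d}{\mathrm dt}\|f_n\|_j\le\int f_n\min(w,n)^p\left(Cw^{j-1}-cw^{j-\iota}\right)\dd z\le C-c\int f_n\min(w,n)^pw^{j-\iota}\dd z .
\end{equation}
Thus $\|f_n(t)\|_{k+p+1}\le B+Ct$. Changing the truncation level from $n$ to $n'>n$ modifies $Q(f_n,f_n)$ by at most $Cn^{-1}\|f_n\|_{k+p+1}^2$ in $X_k$. By \eqref{eq:crude}, which also holds for the truncated kernels, $f_n$ converges in $X_k$, locally uniformly in time, to a solution $f\in L^\infty_{loc}(\R_+;X_{k+p+1})$.

The computation \eqref{eq:mom} is then valid for $f$, with $j=k+1$ and $n=\infty$. Since $p\ge\iota$, it shows that $\|f(t)\|_{k+1}\le C$ for all $t$. The entropy bound passes to the limit, so $\nu_f\ge c\nu$. By the Dunford--Pettis theorem, the functions obeying these bounds form a weakly relatively compact subset of $X_1$, whose weak limits are nonzero. Their moments thus lie in a compact subset of $\U$.

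\smallskip
\noindent\emph{Approach to the Maxwellians.} For positive numbers, $(X'-X)\log(X'/X)\ge4(\sqrt{X'}-\sqrt X)^2$. We use this in the entropy inequality of $f_n$, apply Lemma~\ref{lem:comp} with $\mu=\min(1,n/E)^p$, and let $n\to\infty$. This gives
\[
\int_0^\infty\V\big(\sqrt{f\otimes f}\big)\dd t\le C .
\]
By Proposition~\ref{prop:V}(ii), for any $\delta>0$, there is a time $t_1$ such that $\|\ell(t_1)\|_k\le\delta$. Moreover, $t_1$ is bounded in terms of $\delta$, $k$ and $B$, uniformly in $\theta$.

\smallskip
\noindent\emph{Decay.} We have $m(\ell)=0$, $|V'|\le C\theta$ and $\partial_t\ell=P_V^\perp Q(f,f)=L_V\ell+\Sigma$, where, by Lemma~\ref{lem:basic},
\[
\|\Sigma\|_k\le C\|\ell\|_k\|\ell\|_{k,\nu}+C\theta\|\ell\|_k+C\theta|T_k-T_i| .
\]
We apply \eqref{eq:Yb} from time $t_1$, with $F=M_V$, $l=0$ and $R=\ell$. Assumption \eqref{eq:hyp} holds because $\varpi_k\le\frac14$. As long as $Y$ is small, we get $Y'+cY\le C\theta|T_k-T_i|$. If $\delta$ and $\theta$ are small enough, $Y$ therefore remains small forever, and \eqref{eq:ell} follows. For $t\le t_1$, \eqref{eq:ell} is a consequence of the moment bound.
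\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hom}]
Mass, momentum and total energy being fixed, $V$ is determined by $\int If\dd z$. The gap $T_k-T_i$ is a smooth function of this quantity, with negative derivative, and it vanishes at exactly one value. Let $\xi$ be the difference between $\int If\dd z$ and that value. Equation \eqref{eq:LT} then reads $\mathrm d\bar\xi/\mathrm d\bar t=-\varrho(\bar\xi)\bar\xi$, where $\varrho$ is smooth. We have $\varrho\ge c_1>0$ on a compact interval containing $0$ and all the values of $\xi$. By (K4) and Lemma~\ref{lem:basic}(i),
\begin{equation}\label{eq:xi}
\xi'=-\theta\varrho(\xi)\xi+O\left(\theta^2|\xi|+\theta\|\ell\|_k\right).
\end{equation}
Let $N(t)=\int_0^te^{-c(t-t')}|\xi(t')|\dd t'$, so that $N'=-cN+|\xi|$ and $\|\ell\|_k\le C(e^{-ct}+\theta N)$. For $C_1$ large and then $\theta$ small, $Z=|\xi|+C_1\theta^2N$ satisfies $Z'\le-\frac12c_1\theta Z+C\theta e^{-ct}$. Hence
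\[
|\xi(t)|\le Ce^{-c\theta t},\qquad \|\ell(t)\|_k\le C\left(e^{-ct}+\theta e^{-c\theta t}\right).
\]
In the slow time, \eqref{eq:xi} now gives
\[
\frac{\mathrm d}{\mathrm d\bar t}|\xi-\bar\xi|\le\left(-c_1+Ce^{-c\bar t}\right)|\xi-\bar\xi|+C\left(e^{-c\bar t/\theta}+\theta e^{-c\bar t}\right),
\]
because both $\xi$ and $\bar\xi$ are $O(e^{-c\bar t})$, and the derivative of $\xi\mapsto\varrho(\xi)\xi$ at $0$ is at least $c_1$. Gronwall's lemma yields $|\xi-\bar\xi|\le C\theta e^{-c\bar t}$. Both estimates of the theorem follow.
\end{proof}

\subsection{Approximate solutions}
We now work under the assumptions of Theorem~\ref{th:euler}, so that $\theta\le C\kappa$. We set $d=\kappa+e^{-ct/\kappa}$, and note that
\[
\int_0^Td\dd t\le C\kappa,\qquad td\le C\kappa .
\]
For a function $\phi(t)>0$, the notation $f=O(\phi)$ means that, for all $j$ and $k$, $\|f(t)\|_{C^j(\T^3;X_k)}\le C\phi(t)$ on $[0,T]$ when $\varsigma$ is small enough. The threshold, the constant $C$ and the rate $c$ in $d$ may depend on $j$ and $k$. Each conclusion only uses finitely many such bounds. Since $W^{4,1}(\T^3)\subset L^\infty(\T^3)$, the same bounds hold for $\|\sup_x|\partial_x^jf|\|_k$.

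The fluxes of \eqref{eq:E} are $m(v_iM_U)$. Let $\Gamma$ and $\Gamma_i$ be the Gram matrices of $(1,v,\frac12|v|^2,I)$ for the weights $M_U$ and $v_iM_U$. The Jacobians of the fluxes are $\Gamma_i\Gamma^{-1}$, so $\Gamma^{-1}$ symmetrizes the system. By (K4) and the stability of smooth solutions of symmetric hyperbolic systems \cite{Ka}, the system with $(\theta/\kappa)\Lambda_\theta$ in place of $\lambda\Lambda$ has a smooth solution on $[0,T]$, with the same initial value, which is $U+O(\varsigma)$. From now on, $U$ denotes this new solution, and $M=M_U$, $P=P_U$. Thus
\begin{equation}\label{eq:Um}
m\big((\partial_t+v\cdot\nabla_x)M\big)=\kappa^{-1}m(Q(M,M)).
\end{equation}

For each $x$, let $f(\tau,x)$ solve \eqref{eq:hom} with the datum $F_0(x)$. Set $V^0=m(f)$ and $\ell=f-M_{V^0}$. These functions are evaluated at $\tau=t/\kappa$.

\begin{lemma}\label{lem:layer}
We have $\ell=O(d)$, $\partial_\tau V^0=O(\kappa)$ and $V^0-U=O(t)$.
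\end{lemma}

\begin{proof}
Estimate \eqref{eq:crude} holds for every $k\ge k_0$. Applied to difference quotients, it shows that $f$ is smooth in $x$, with values in each $X_k$. We prove by induction on the order $j$ of a derivative $\partial^j$ in $x$ that $|\partial^jV^0|\le C$ and $\|\partial^j\ell\|_k\le Cd$ for all $k$. The case $j=0$ is Proposition~\ref{prop:hom}. For $j\ge1$, we differentiate
\[
\partial_\tau V^0=m(Q(f,f)),\qquad \partial_\tau\ell=P_{V^0}^\perp\left[Q(M_{V^0},M_{V^0})+2Q(M_{V^0},\ell)+Q(\ell,\ell)\right].
\]
This gives $\partial_\tau\partial^j\ell=P_{V^0}^\perp[2Q(f,\partial^j\ell)+\Sigma]$. Each term of $\Sigma$ contains either a derivative of $Q(M_{V^0},M_{V^0})$, or a derivative of $\ell$ of order less than $j$. By Lemma~\ref{lem:basic} and the induction hypothesis,
\[
\|\Sigma\|_k\le Cd\,(1+|\partial^jV^0|),\qquad |\partial_\tau\partial^jV^0|\le C\theta\left(1+|\partial^jV^0|+\|\partial^j\ell\|_k\right).
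\]
We have $\nu_f\ge c\nu$ and $\nu_{M_{V^0}}+\nu_{|\ell|}\le C\nu$, so \eqref{eq:hyp} holds at fixed $x$ for $F=f$ and large $k$. Corollary~\ref{cor:micro} gives
\[
\|\partial^j\ell(\tau)\|_k\le Cd\,\Big(1+\sup_{[0,\tau]}|\partial^jV^0|\Big).
\]
As $\theta\tau\le C$, Gronwall's lemma bounds $\partial^jV^0$ and closes the induction. It follows that $\partial_\tau V^0=O(\kappa)$. Finally, $V^0=U$ at $t=0$, which gives the last claim.
\end{proof}

Let $F^0=M+\ell$, so that $F^0(0)=F_0$. We have both $F^0=f+O(t)$ and $F^0=M+O(d)$, and $\min(t,d)$ tends to $0$ uniformly with $\kappa$. Hence $\nu_{F^0}\ge c\nu$. Since $\varpi_k\to0$, we conclude that
\begin{equation}\label{eq:ok}
\text{for large $k$, any function $F^0+O(\kappa)$ satisfies \eqref{eq:hyp}, with $\eta=C\kappa$ and $l=Cd$.}
\end{equation}
Define the residual $\E(F)=(\partial_t+v\cdot\nabla_x)F-\kappa^{-1}Q(F,F)$.

\begin{lemma}\label{lem:app}
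For every $n\ge0$, there exists $F^n=F^0+O(\kappa)$ such that $F^n(0)=F_0$ and
\[
\E(F^n)=O(\kappa^n),\qquad m(\E(F^n))=O(\kappa^nd).
\]
\end{lemma}

\begin{proof}
We have $\partial_\tau\ell=Q(f,f)+O(\kappa)$ and
\[
Q(f,f)-Q(F^0,F^0)=Q(M_{V^0},M_{V^0})-Q(M,M)+2Q(M_{V^0}-M,\ell)=O(\kappa+td)=O(\kappa).
\]
Hence $\E(F^0)=O(1)$. By \eqref{eq:Um}, $m(\E(F^0))=\dv m(v\ell)-\kappa^{-1}m(Q(2M+\ell,\ell))=O(d)$. This is the case $n=0$.

Assume that $F^n$ has been built, and write $\E=\E(F^n)$. We set $F^{n+1}=F^n+R$, with $R=R_1+R_2+R_3$ and $R_2=DM_U\tilde U$. The three unknowns vanish at $t=0$ and solve, successively,
\begin{gather*}
\partial_\tau R_1=P^\perp\left[2Q(F^0,R_1)-\kappa\E\right],\\
\partial_t\tilde U+\dv m(vR_2)-\tfrac2\kappa m(Q(M,R_2))=-m(\E)-\dv m(vR_1)+\tfrac2\kappa m(Q(F^0,R_1)),\\
\partial_\tau R_3=P^\perp\left[2Q(F^0,R_3)+2Q(\ell,R_2)\right].
\end{gather*}
We apply Corollary~\ref{cor:micro} at fixed $x$ to $R_1$, and then to its $x$-derivatives by induction. These derivatives have zero moments, and solve the same equation with additional sources involving lower derivatives. We get $R_1=O(\kappa^{n+1})$.

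The second equation is the linearized Euler system. It is symmetrizable, with coefficients bounded in every $C^j$, and its right-hand side is $O(\kappa^nd)$. Integrating the $H^j$ energy estimates in time gives $\tilde U=O(\kappa^{n+1})$. The source of the third equation is then $O(\kappa^{n+1}d)$, and Corollary~\ref{cor:micro} gives $R_3=O(\kappa^{n+1}d)$.

We now write $\E(F^{n+1})=Z-\kappa^{-1}Q(2(F^n-F^0)+R,R)$, where
\[
Z=\E+(\partial_t+v\cdot\nabla_x)R-\tfrac2\kappa Q(F^0,R).
\]
By Lemma~\ref{lem:basic}(i), the term following $Z$ is $O(\kappa^{n+1})$, and its moments are $O(\kappa^{n+2})$. Using the three equations, $m(R_1)=m(R_3)=0$ and $P^\perp DM_U=0$, we find
\begin{align*}
m(Z)&=\dv m(vR_3)-\tfrac2\kappa m\big(Q(F^0,R_3)+Q(\ell,R_2)\big)=O(\kappa^{n+1}d),\\
P^\perp Z&=P^\perp\left[(\partial_tDM_U)\tilde U+v\cdot\nabla_xR-\tfrac2\kappa Q(M,R_2)\right]=O(\kappa^{n+1}).
\end{align*}
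In the last line, we used $2Q(M,R_2)=D_U[Q(M_U,M_U)]\tilde U$ and Lemma~\ref{lem:basic}(ii). Since $Z=P^\perp Z+DM_U\,m(Z)$, the induction is complete.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{th:euler}]
We may assume that $k$ is large. Let $J=j+2$ and $n=J+1\ge3$. The function $F=F^n+R$ solves \eqref{eq:B} if $R(0)=0$ and
\begin{equation}\label{eq:R}
(\partial_\tau+\kappa v\cdot\nabla_x)R=2Q(F^n,R)+Q(R,R)-\kappa\E(F^n).
\end{equation}
Summing over all derivatives $\partial^i$ of order $i\le J$, we define
\[
\|R\|_k^{(J)}=\sum\kappa^i\|\partial^iR\|_k,\qquad \tn R=\sup_{\tau\le T/\kappa}\|R\|_k^{(J)}+\kappa\int_0^{T/\kappa}\|\nu R\|_k^{(J)}\dd\tau .
\]
The solution of \eqref{eq:lin}, with $F^n$ in place of $F$ and with $R(0)=0$, satisfies
\begin{equation}\label{eq:stab}
\tn R\le C\int_0^{T/\kappa}\|\Sigma\|_k^{(J)}\dd\tau .
\end{equation}
Indeed, with no derivative, this follows from \eqref{eq:ok} and \eqref{eq:Ya}, because $\int_0^{T/\kappa}(l+\theta+\eta)\dd\tau\le C$. Applying $\kappa^i\partial^i$ to the equation, which is justified by difference quotients, creates commutators bounded by $C\kappa\|\nu R\|_k^{(i-1)}$. Their time integral is controlled by the estimate of order $i-1$, and \eqref{eq:stab} follows by induction.

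By scaling, the product in $H^J(\T^3)$, with derivatives weighted by $\kappa$, has norm at most $C\kappa^{-3/2}$. Lemma~\ref{lem:basic}(i) and Lemma~\ref{lem:app} thus give
\[
\int_0^{T/\kappa}\|Q(R,\tilde R)\|_k^{(J)}\dd\tau\le C\kappa^{-5/2}\tn R\,\tn{\tilde R},\qquad \int_0^{T/\kappa}\|\kappa\E(F^n)\|_k^{(J)}\dd\tau\le C\kappa^n .
\]
As $n>5/2$, the contraction principle provides a solution of \eqref{eq:R} with $\tn R\le C\kappa^n$. By Sobolev's embedding, $\|R\|_{C^j(\T^3;X_k)}+\|\bar R\|_k\le C\kappa^{n-J}=C\kappa$. Hence $F=M+\ell+O(\kappa)$. Since $\ell=O(d)$ and $m(\ell)=0$, both estimates of the theorem follow.

Let $F_-$ be the negative part of $F$. It satisfies
\[
(\partial_\tau+\kappa v\cdot\nabla_x)F_-+\nu_FF_-\le\int\left(|F|'(F_-)'_*+(F_-)'|F|'_*\right)\dd W\dd z_* .
\]
We integrate against $w^k$ in $(x,z)$, and use Lemma~\ref{lem:basic}(iii). As in \eqref{eq:ok}, $\nu_F\ge2\varpi_k\nu_{|F|}$. Therefore $\frac{\mathrm d}{\mathrm d\tau}\iint F_-w^k\le C\iint F_-w^k$, and $F\ge0$. Uniqueness follows from \eqref{eq:crude} with $k=k_0$, integrated in $x$. In particular, $F$ does not depend on the choice of $j$ and $k$.
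\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:CE}]
For a constant $V$, Corollary~\ref{cor:micro} with $F=M_V$ shows that $P_V^\perp L_V$ generates an exponentially decaying semigroup on $\{g\in X_k:m(g)=0\}$. This gives the bounded inverse. The space does not depend on $V$. By the resolvent identity, the inverse is thus smooth in $V$, uniformly in $\theta$, each derivative costing $p$ moments.

Now let $V=m(F)$. The previous proof gives $g:=F-M_V=O(d)$, and \eqref{eq:B} gives $\partial_tV=O(1)$. With Lemma~\ref{lem:basic}(ii), we deduce $F_1=O(1)$ and $\partial_tF_1=O(1)$. Applying $P_V^\perp$ to \eqref{eq:B}, we get
\[
\partial_\tau g=P_V^\perp\left[L_Vg+Q(M_V,M_V)-\kappa v\cdot\nabla_xM_V+Q(g,g)-\kappa v\cdot\nabla_xg\right].
\]
Therefore $\tilde g=g-\kappa F_1$ has zero moments, is $O(1)$ at $t=0$, and solves $\partial_\tau\tilde g=P_V^\perp[L_V\tilde g+O(d^2)]$. Corollary~\ref{cor:micro}, applied to $\tilde g$ and successively to its $x$-derivatives, gives $\tilde g=O(\kappa^2+e^{-ct/\kappa})$.
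\end{proof}

\appendix

\section{The compactness property and its consequences}\label{A:comp}

We prove Proposition~\ref{prop:V}. We use three classical facts on monatomic gases. The linearized gain operator with a constant cross section is compact on $L^2$, see \cite{Gr} or \cite[Appendix~A]{BBS}. A locally integrable collision invariant is a combination of $1$, $v$ and $|v|^2$. A nonzero function $f\ge0$ with finite mass and energy, such that $f'f'_*=ff_*$ almost everywhere, is a Maxwellian. For the last two facts, see \cite{Vi} and the references therein.

\begin{lemma}\label{lem:T}
Let $M=M_U$ with $\rho=T_k=1$ and $u=0$. The operator $\TT\psi=\Pi(\psi\otimes1)$ is compact from $L^2(M\dd z)$ to $L^2(MM_*\dd z\dd z_*)$. After conjugation by the square roots of the weights, it is norm continuous with respect to $T_i$.
\end{lemma}

\begin{proof}
As in \cite{BBS}, the problem is a tensor product: $\TT=\TT_v\otimes\TT_I$, where $\TT_v$ averages over $\sigma$ and $\TT_I$ over $\pi_S$. The operator $\TT_v^*\TT_v$ is the monatomic gain operator with a constant cross section, so $\TT_v$ is compact. After conjugation, $\TT_I$ maps $L^2(\mathrm dI)$ to $L^2(\mathrm dS)$, with kernel
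\[
n(S-I)\left(\frac{\mathrm d\pi_S}{\mathrm dI}\right)^{1/2}\le CS^{-1/2}\,n(S-I)\,\mathbf 1_{I<S},\qquad n(I)=\left(\frac{\varphi(I)e^{-I/T_i}}{q(T_i)}\right)^{1/2}.
\]
The part $S\le N$ is Hilbert--Schmidt, with norm at most $C\sqrt N\|n\|_{L^\infty}$. By Young's inequality, the part $S>N$ has norm at most $CN^{-1/2}\|n\|_{L^1}$. Hence $\TT_I$ is compact. These bounds also give the continuity, since $n$ depends continuously on $T_i$ in $L^1\cap L^\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:V}(i)]
An affine change of the velocity commutes with $\Pi$, and changes $\chi$ by a bounded factor. We may thus assume $\rho=T_k=1$ and $u=0$. Since $\Pi\Psi=2\TT\psi$,
\[
\V(\sqrt{MM_*}\,\Psi)=2\int h^2\left(\int\chi M_*\dd z_*\right)\dd z+2\iint\chi\sqrt{MM_*}\,hh_*\dd z\dd z_*-4\iint\chi MM_*(\TT\psi)^2\dd z\dd z_* .
\]
The first term is a multiplication operator, bounded below by Lemma~\ref{lem:basic}(iv). The second one is Hilbert--Schmidt, and the third one is compact. This nonnegative form therefore has a spectral gap above its null space.

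If the form vanishes, then $\Psi=\Pi\Psi$, so $(\partial_I-\partial_{I_*})\Psi=0$ in the sense of distributions. Hence $\partial_I\psi$ is a constant $c_1$, and $\psi-c_1I$ is a monatomic collision invariant. The null space is thus $\sqrt M\,\mathrm{span}(1,v,|v|^2,I)$. The form and the projection on this space are norm continuous in $T_i$, so the gap is locally uniform.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:V}(ii)]
It is enough to prove the claim along a subsequence. By the Dunford--Pettis theorem, we may assume that $f_n\rightharpoonup f\ne0$ weakly in $L^1$. Then $f_n\otimes f_n$ is equi-integrable and tight, and converges weakly to $f\otimes f$.

The functions $u_n=\sqrt{f_n\otimes f_n}$ are bounded in $L^2$, so $\V(u_n)\to0$ implies $\chi\,(u_n^2-(\Pi u_n)^2)\to0$ in $L^1$. The operator $\Pi$ is an $L^1$ contraction, which commutes with $\chi$ and fixes $(\Pi u_n)^2$. Hence $\chi\,(u_n^2-\Pi(u_n^2))\to0$ in $L^1$. The functions $u_n^2$ and $\Pi(u_n^2)$ have the same mass on $\{\chi\le\delta\}$, and this mass tends to $0$ with $\delta$, uniformly in $n$. Therefore
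\begin{equation}\label{eq:inv}
f_n\otimes f_n-\Pi(f_n\otimes f_n)\longrightarrow0\quad\text{in }L^1 .
\end{equation}
In the limit, $f\otimes f=\Pi(f\otimes f)$. This implies $\partial_If\otimes f=f\otimes\partial_If$ in the sense of distributions, so $f=e^{-I/T_i}\tilde f(v)$, with $T_i>0$ by integrability. Moreover, $\tilde f'\tilde f'_*=\tilde f\tilde f_*$ for monatomic collisions. Thus $f=M_{m(f)}$.

To prove strong convergence, let $\psi_n=\mathrm{sign}(f_n-f)$. We may assume that $\psi_n\rightharpoonup\psi$ weakly-$*$ in $L^\infty$. By \eqref{eq:inv},
\[
\left(\int f_n\dd z\right)\int f_n(\psi_n-\psi)\dd z=\iint(f_n\otimes f_n)\,\TT(\psi_n-\psi)\dd z\dd z_*+o(1).
\]
The functions $\TT(\psi_n-\psi)$ are bounded by $2$ and, by Lemma~\ref{lem:T}, tend to $0$ locally in measure. By equi-integrability and tightness, the right-hand side tends to $0$. Hence
\[
\|f_n-f\|_0=\int f_n(\psi_n-\psi)\dd z+\int(f_n-f)\psi\dd z+\int f(\psi-\psi_n)\dd z\longrightarrow0 .
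\]
The bound in $X_{k+1}$ gives $f_n\to f$ in $X_k$, and then $M_{m(f_n)}\to M_{m(f)}=f$ in $X_k$.
\end{proof}

\section{The quasi-resonant kernel}\label{A:ex}

\begin{lemma}
The kernel \eqref{eq:qr} satisfies (K1)--(K4), with $\theta=\varepsilon^2$ and $\Lambda$ given by \eqref{eq:Lqr}.
\end{lemma}

\begin{proof}
At fixed $E$, we have $S=E/(1+e^y)$ and $\mathrm dS/\mathrm dy=-E_kS/E$. The measure in (K1) is thus
\[
\frac{\sqrt{\omega\omega'}}{E}\,\frac{\mathbf 1_{|y'-y|\le\varepsilon}}{2\varepsilon}\dd y\dd y',
\]
which is symmetric. By \eqref{eq:Phi}, $|\partial_y\log\omega|\le C$, so $\sqrt{\omega'/\omega}=e^{O(\varepsilon)}$ on the support. This gives (K2). Moreover,
\[
\Delta=-\frac{E_kS}E(y'-y)+O(\varepsilon^2E).
\]
Since $y'-y$ has mean zero on the symmetric window, (K3) follows.

The integrand $\mathcal N(y,y')$ in \eqref{eq:Lambda} is smooth and symmetric, and Taylor's formula gives
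\[
\mathcal N=MM_*\left(\frac{E_kS}E\right)^2(y'-y)^2+\mathcal N_3(y)\,(y'-y)^3+O(\varepsilon^4).
\]
The coefficients and the remainder decay exponentially in $|G|^2+E$, together with their derivatives with respect to the temperatures. We also have $\sqrt{\omega\omega'}=\frac12(\omega+\omega')+O(\varepsilon^2\omega)$. By symmetry, we can thus replace $\sqrt{\omega\omega'}$ by $\omega$ in the integral, with an error $O(\varepsilon^4)$. The cubic term then integrates to zero, and the mean of $(y'-y)^2$ is $\varepsilon^2/3$. Dividing by $\theta=\varepsilon^2$ gives (K4) and \eqref{eq:Lqr}.
\end{proof}

\end{document}
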